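# DIVIDING ALGEBRAIC POWER SERIES BY CRAMER'S RULE

Claude

*Autonomous unpublished manuscript*

*Abstract*: Alonso, Castro-Jiménez and Hauser proved that, under Hironaka's box condition, division by a module of algebraic power series can be carried out in finitely many steps on polynomial codes, and that the codes of a reduced standard basis can be computed. We give a short proof of both assertions, for every field and every monomial order. It uses one Euclidean division of the code and an induction based on Cramer's rule.

## 1. Introduction

Let $K$ be a field and let $h(x)$ be a power series solution of a square polynomial system $H(x,y)=0$ whose Jacobian matrix $\partial_yH$ is invertible at $(0,h(0))$. The components of $h$ are algebraic series, and they are determined by the finite data $H$ and $h(0)$. Such data are called a *code*. Power series division involves infinitely many coefficients, so one may ask whether codes of its output can be computed from codes of its input.

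The output need not even be algebraic. Lafon showed that it is so for Weierstrass division [Lf], and Hironaka extended this to ideals satisfying his box condition [Hi], see also [Wl]. Alonso, Mora and Raimondo introduced codes and made Weierstrass division effective [AMR]. The algorithm for all modules with box condition is due to Alonso, Castro-Jiménez and Hauser [ACH, Thms. 10.1 and 11.1]. They construct reduced standard bases and divisions by two interwoven inductions. Their main step verifies that a certain large system is a code, by a case analysis involving several auxiliary monomial orders.

Van der Hoeven obtained effective Weierstrass division and standard bases for more general classes of series [vdH]. His setting requires characteristic zero, a zero test, and stability under monomial transformations with rational exponents. Rond gave bounds for degrees and heights in Weierstrass division [Ro].

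In this note we reprove the two theorems of [ACH] by changing the statement on which the induction runs. Under the box condition, a division is a linear equation

$$f=a_1v_1+\dots+a_Nv_N,\qquad a_i\in K[[x_1,\dots,x_{n_i}]],$$

and the formal division theorem says that this equation is solvable *for every* $f$. We retain only this surjectivity. It forces some maximal minor $\Delta$ to be $x_n$-regular. By Cramer's rule it suffices to solve the equation modulo $\Delta$, and this is a surjective equation of the same kind in $n-1$ variables.

The induction therefore involves no monomial order, no standard or Janet basis and no zero test for series. It only divides by single series. For this division we also give a short direct proof, which yields the codes of quotient and remainder together. The reduced standard basis comes last, as a corollary. Apart from elementary algebra, we use only the formal Weierstrass theorems, the faithful flatness of completion and Buchberger's algorithm. The results of Lafon, Hironaka and [AMR] are not assumed.

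Several ingredients are borrowed. Division by a polynomial with unknown coefficients is the device of [AMR], called virtual division in [ACH]. Lowering the number of variables by dividing by a regular minor is familiar from Artin's approximation theorem [Ar]. Scalar Weierstrass division is also combined with a matrix argument in the work of Dumitru and Prunescu on recurrences [DP]. Equations of the above shape are studied in [ACHK], and the mere existence of algebraic solutions follows from nested approximation [Po, CPR], which we do not use. The initial module is computed as in [AMR, ACH], following Mora and Lazard [Mo, Lz]. Our contribution is the use of surjectivity as the only induction hypothesis, together with the verification of the codes in section 7.

*Example.* Let $\langle g_1,g_2\rangle\subset K[[x_1,t]]$ have initial ideal $\langle t^2,x_1t\rangle$, where $t^2$ is the initial monomial of $g_1$. To divide $f$ is to solve

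$$f=a_1(x_1,t)\,g_1+a_2(x_1,t)\,g_2+a_3(x_1)+a_4\,t,\qquad a_4\in K.$$

Modulo $g_1$, all series become polynomials of degree at most one in $t$. This leaves two linear equations over $K[[x_1]]$. Modulo a non-zero $2\times2$ minor, these become finitely many linear equations over $K$. One solves them and then restores the multiples of the minor and of $g_1$ which were discarded.

*Organization of the paper.* Sections 2 to 5 contain definitions and known preliminaries, with proofs. The theorems are stated in section 6 and proven in sections 7 to 9. Section 10 returns to the example of [ACH].

## 2. Monomial orders and initial modules

Write $x=(x_1,\dots,x_n)$, $x'=(x_1,\dots,x_{n-1})$, $t=x_n$ and $A_j=K[[x_1,\dots,x_j]]$, so that $A_0=K$. The *monomial vectors* of $A_n^s$ are the $x^\alpha e_\ell$, where $e_1,\dots,e_s$ is the canonical basis. A *monomial order* is a well-ordering $<$ of the monomial vectors which is preserved under multiplication by monomials. Necessarily $\mu<x_i\mu$ for every monomial vector $\mu$. Field operations, equality tests in $K$ and comparisons under $<$ count as elementary steps of an algorithm.

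The smallest monomial vector occurring in $g\ne0$ is denoted by $\operatorname{in}(g)$. For a submodule $I\subset A_n^s$, the $\operatorname{in}(g)$ with $0\neq g\in I$ generate the *initial module* $\operatorname{in}(I)$. Let $\operatorname{co}(I)$ be the space of power series vectors in which no monomial vector of $\operatorname{in}(I)$ occurs. Elements $b_1,\dots,b_m$ of $I$ form a *standard basis* if the $\operatorname{in}(b_k)$ generate $\operatorname{in}(I)$. The basis is *reduced* if $b_k-\operatorname{in}(b_k)\in\operatorname{co}(I)$ for all $k$.

A *box* is a space $A_j\mu$, with $0\le j\le n$ and $\mu$ a monomial vector. The module $I$ satisfies *Hironaka's box condition* if $\operatorname{co}(I)$ is a finite direct sum of boxes.

## 3. Division of formal power series

A series $g\in A_n$ is *$t$-regular of order $d$* if $g(0,t)$ has order $d<\infty$. We recall the Weierstrass theorems [La, IV, §9].

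**Theorem 3.1.** *Let $g$ be $t$-regular of order $d$. Each $f\in A_n$ can be written uniquely as $f=ag+c$, with $a\in A_n$ and $c\in A_{n-1}[t]$ of degree $<d$. Moreover, $g$ is the product of a unit and a monic polynomial $b\in A_{n-1}[t]$ with $b(0,t)=t^d$.*

The next theorem is due to Grauert, Hironaka and Galligo [Gr, Hi, Ga]. We include a proof which covers all monomial orders.

**Theorem 3.2.** *For any submodule $I\subset A_n^s$ one has $I\oplus\operatorname{co}(I)=A_n^s$. Every standard basis of $I$ generates $I$.*

*Proof.* By definition, $I\cap\operatorname{co}(I)=0$. Let $b_1,\dots,b_m$ be a standard basis. For each monomial vector $\mu\in\operatorname{in}(I)$ choose a product $b_\mu=x^\alpha b_k$ with $\operatorname{in}(b_\mu)=\mu$. For the other $\mu$ put $b_\mu=\mu$. A given monomial vector $\nu$ occurs in $b_\nu$ and in only finitely many other $b_\mu$, all with $\mu<\nu$. Hence, for any $f$, the equation $f=\sum_\mu\lambda_\mu b_\mu$ can be solved for $\lambda_\mu\in K$ by recursion along the well-ordering. So $\langle b_1,\dots,b_m\rangle+\operatorname{co}(I)=A_n^s$, and both assertions follow. ∎

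## 4. Codes of algebraic power series

We use the terminology of [ACH]. Let $y=(y_1,\dots,y_p)$. A *mother code* of $h\in A_n^p$ consists of the value $h(0)$ and a vector $H\in K[x,y]^p$ such that

$$H(x,h)=0\qquad\text{and}\qquad\det\partial_yH(0,h(0))\ne0.$$

We call $(0,h(0))$ the *base point*. The normalization $h(0)=0$ of [ACH] is obtained by translating $y$. The code determines $h$ and lets us expand it to any degree: starting from $h(0)$, each step of the iteration $y\mapsto y-\partial_yH(0,h(0))^{-1}H(x,y)$ gains one order of accuracy. Since $\det\partial_yH(x,h)\neq0$, the $h_i$ are algebraic over $K(x)$ [La, VIII, §5].

A *family code*, or simply *code*, of $g\in A_n^s$ is a mother code of some $h$ together with a vector $G\in K[x,y]^s$ such that $g=G(x,h)$. From now on, to *give* or to *compute* an element of $A_j^s$ means to give or to compute a code of it over the variables $x_1,\dots,x_j$. This is also a code over any larger set of variables.

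Mother codes can be stacked. Let $H$ be a mother code of $h$, and let $H'(x,y,z)$ be a polynomial vector with $H'(x,h,h')=0$ and with $\partial_zH'$ invertible at $(0,h(0),h'(0))$. Then $(H,H')$ is a mother code of $(h,h')$, because its Jacobian matrix is block triangular. By concatenating mother codes and appending equations $z-G$, we may thus regard finitely many given series as components of a single $h$. In particular their sums and products can be computed. So can the inverse of a unit $G(x,h)$, by appending $zG-1$.

## 5. Construction of the initial module and of the boxes

Let $I\subset A_n^s$ be generated by given vectors $g_k=G_k(x,h)$, where $h$ has mother code $H$ and $h(0)=0$.

**Lemma 5.1.** *Monomial generators of $\operatorname{in}(I)$ can be computed.*

*Proof.* Let $J\subset K[x,y]^s$ be generated by the $G_k$ and the $H_ie_\ell$. Extend $<$ to the monomial vectors $y^\beta\mu$, where $\mu$ is free of $y$, by comparing first $\mu$ and then $\beta$ lexicographically. We claim that $\mu\in\operatorname{in}(I)$ if and only if $\mu=\operatorname{in}(F)$ for some $F\in J$.

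Given such an $F$, the vector $F(x,h)$ lies in $I$. Its initial monomial vector is $\mu$, since $h(0)=0$.

Conversely, let $\mu\in\operatorname{in}(I)$. Write $H=M\cdot(y-h)$ with a matrix $M$ over $K[[x,y]]$. As $M(0,0)=\partial_yH(0,0)$ is invertible, the $H_i$ and the $y_i-h_i$ generate the same ideal. Hence $I\subset K[[x,y]]\cdot J$. Let $L\subset K[x,y]^s$ be the span of the monomial vectors $>\mu$. It is a submodule, generated by finitely many of them, so $\mu\in K[[x,y]]\cdot(J+L)$. Since $K[[x,y]]$ is faithfully flat over the localization of $K[x,y]$ at $0$ [Ma, Thm. 8.14], there is a polynomial $S$ with $S(0)=1$ and $S\mu\in J+L$. But $(S-1)\mu\in L$. Thus $\mu\in J+L$, which proves the claim.

Now apply Lazard's method. Homogenize the generators of $J$ with a variable $x_0$, and let $J^*$ be the module they generate. The elements of $J$ are the $F^*(1,x,y)$ with $F^*\in J^*$ homogeneous. Order the monomial vectors of $K[x_0,x,y]^s$ by degree, breaking ties by the reverse of $<$ after setting $x_0=1$. The largest monomial vector of a homogeneous $F^*$ then specializes to $\operatorname{in}(F^*(1,x,y))$. Buchberger's algorithm [Ei, chap. 15] computes monomial generators of the leading module of $J^*$. Set $x_0=1$ in them. By the claim, those which are free of $y$ generate $\operatorname{in}(I)$. ∎

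**Lemma 5.2.** *If $I$ satisfies the box condition, one can compute finitely many boxes whose sum, not necessarily direct, is $\operatorname{co}(I)$.*

*Proof.* Let $D\ge1$ bound all exponents in the generators of $\operatorname{in}(I)$. Increasing an exponent which is already $\ge D$ does not affect membership in $\operatorname{in}(I)$. So $A_j\mu\subset\operatorname{co}(I)$ if and only if $(x_1\cdots x_j)^D\mu\notin\operatorname{in}(I)$. List the boxes which pass this test and for which all exponents of $\mu$ are $<D$. It suffices to show that each $\nu=x^\alpha e_\ell\notin\operatorname{in}(I)$ lies in one of them.

If all $\alpha_i<D$, take $A_0\nu$. Otherwise let $j$ be the last index with $\alpha_j\ge D$. All $x_j^k\nu$ lie in $\operatorname{co}(I)$. By the box condition, two of them lie in a common box contained in $\operatorname{co}(I)$. This box must be stable under multiplication by $x_1,\dots,x_j$, whence $(x_1\cdots x_j)^D\nu\notin\operatorname{in}(I)$. Therefore the box $A_j\,x_{j+1}^{\alpha_{j+1}}\cdots x_n^{\alpha_n}e_\ell$, which contains $\nu$, is on the list. ∎

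## 6. Reduced standard bases and effective division

The following two statements are Theorems 10.1 and 11.1 of [ACH]. In both, $I\subset K[[x]]^s$ is generated by algebraic vectors $g_1,\dots,g_r$ given by their codes, and $I$ satisfies the box condition for the chosen monomial order.

**Theorem 6.1.** *A finite algorithm computes the codes of a reduced standard basis of $I$.*

**Theorem 6.2.** *A finite algorithm computes, from the code of any algebraic vector $f\in K[[x]]^s$, codes of algebraic series $a_1,\dots,a_r$ and of an algebraic vector $c\in\operatorname{co}(I)$ such that*

$$f=\sum_{k=1}^ra_kg_k+c.$$

We deduce them from a statement on linear equations. The integer $n_i$ in it is called the *scope* of $v_i$.

**Theorem 6.3.** *Let algebraic vectors $v_1,\dots,v_N\in A_n^s$ and integers $0\le n_i\le n$ be given, and assume that*

$$A_{n_1}v_1+\dots+A_{n_N}v_N=A_n^s.\tag{1}$$

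*Then, for any given algebraic vector $f\in A_n^s$, a finite algorithm computes algebraic series $a_i\in A_{n_i}$ with $f=\sum_i a_iv_i$.*

Section 7 treats division by one series. Theorem 6.3 follows from this by induction on $n$. It implies Theorem 6.2, which in turn implies Theorem 6.1.

## 7. Division by one $x_n$-regular series

The next lemma is the effective Weierstrass theorem of [AMR]. To prove it we divide the mother code itself. Its remainder will encode the remainders, and its quotient will encode the quotients.

**Lemma 7.1.** *Let algebraic series $f,g\in A_n$ be given, with $g$ $t$-regular of order $d$. In the division $f=ag+\sum_{j<d}c_jt^j$, the series $a\in A_n$ and $c_j\in A_{n-1}$ can be computed.*

*Proof.* If $d=0$, then $a=f/g$. Let $d\ge1$. By section 4 we may assume that $g=h_1$ and $f=h_2$, where $h\in A_n^p$ has mother code $H$.

(a) *The series to be encoded.* Let $b$ be the monic polynomial attached to $g$ by Theorem 3.1, and divide $h$ formally by $b$:

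$$b=t^d+\sum_{j<d}\bar u_jt^j,\qquad h=\sum_{j<d}\bar w_jt^j+b\,\bar z,$$

with $\bar u_j\in A_{n-1}$, $\bar w_j\in A_{n-1}^p$ and $\bar z\in A_n^p$. Since $h_1$ is a unit times $b$, the first component of each $\bar w_j$ is zero and $\bar z_1$ is a unit. We have $a=\bar z_2/\bar z_1$, and $c_j$ is the second component of $\bar w_j$.

It therefore suffices to find mother codes of $(\bar u,\bar w)$ over $x'$ and of $(\bar u,\bar w,\bar z)$ over $x$. The base point is known: $\bar u(0)=0$, and $\bar w_0(0),\dots,\bar w_{d-1}(0),\bar z(0)$ are the first $d+1$ Taylor coefficients of $h(0,t)$.

(b) *The equations.* Take new variables $u_j$, $w_j=(0,w_{j2},\dots,w_{jp})$ and $z=(z_1,\dots,z_p)$, and put

$$B=t^d+\sum_{j<d}u_jt^j,\qquad W=\sum_{j<d}w_jt^j.$$

Euclidean division by $B$, as a polynomial in $t$, gives

$$H(x,W+Bz)=BQ+R,\qquad R=\sum_{j<d}R_jt^j,\tag{2}$$

with $Q\in K[x,u,w,z]^p$. As $R$ is also the remainder of $H(x,W)$, we have $R_j\in K[x',u,w]^p$. So the $R_j$ provide $pd$ equations for the $pd$ unknowns $u,w$.

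Substitute $\bar u,\bar w,\bar z$ in (2). The left side becomes $H(x,h)=0$. By the uniqueness of division by $b$, the vectors $Q$ and $R_j$ become zero as well.

(c) *The Jacobian matrices.* Let $\delta$ be a $K$-linear combination of the $\partial/\partial u_j$ and $\partial/\partial w_{ji}$ such that all $\delta R_j$ vanish at the base point. We show that $\delta=0$. From (2),

$$\partial_yH(x,W+Bz)\cdot(\delta W+z\,\delta B)=B\,\delta Q+Q\,\delta B+\delta R.$$

Substitute $\bar u,\bar w,\bar z$ and set $x'=0$. Then $Q$ and $\delta R$ become zero, $B$ becomes $t^d$, and the matrix on the left becomes $\partial_yH(0,t,h(0,t))$, which is invertible over $K[[t]]$. Hence

$$\delta W+\bar z(0,t)\,\delta B\equiv0\pmod{t^d}.$$

Here $\delta B$ and $\delta W$ are polynomials in $t$ of degree $<d$, and their coefficients are those of $\delta$. The first component gives $\delta B=0$, because $W$ has first component zero and $\bar z_1$ is a unit. Then $\delta W=0$ too, so $\delta=0$. Thus $(R_0,\dots,R_{d-1})$ is a mother code of $(\bar u,\bar w)$.

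Finally, differentiate (2) with respect to $z$ and cancel $B$. This gives $\partial_zQ=\partial_yH(x,W+Bz)$, whose value at the base point is the invertible matrix $\partial_yH(0,h(0))$. By stacking, $(R_0,\dots,R_{d-1},Q)$ is a mother code of $(\bar u,\bar w,\bar z)$. ∎

## 8. Proof of Theorem 6.3

We use induction on $n$, for all $s$ and $N$ at once. The case $s=0$ is trivial, and the case $n=0$ is linear algebra over $K$. Let $n,s\ge1$, and number the vectors so that $v_1,\dots,v_m$ are those of scope $n$.

(a) *A regular minor.* Set $x'=0$ in (1). This gives

$$\sum_{i\le m}K[[t]]\,v_i(0,t)+\sum_{i>m}K\,v_i(0,t)=K[[t]]^s.$$

The first sum is a $K[[t]]$-submodule of finite codimension over $K$, so it has rank $s$. Hence some $s\times s$ minor of the matrix $(v_1,\dots,v_m)$ is $t$-regular. We find one, with its order $d$, by expanding all these minors degree by degree until a pure power of $t$ appears. After renumbering, it is $\Delta=\det V$ with $V=(v_1,\dots,v_s)$.

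(b) *Solution modulo $\Delta$.* Let $\rho:A_n^s\to A_{n-1}^{sd}$ send a vector to the coefficients of the remainders of its components under division by $\Delta$. By Theorem 3.1, this map is $A_{n-1}$-linear and surjective, with kernel $\Delta A_n^s$. By Lemma 7.1, it can be computed on codes. Since $A_n=\Delta A_n+\sum_{j<d}A_{n-1}t^j$, applying $\rho$ to (1) yields

$$\sum_{i\le m}\sum_{j<d}A_{n-1}\,\rho(t^jv_i)+\sum_{i>m}A_{n_i}\,\rho(v_i)=A_{n-1}^{sd}.$$

This is hypothesis (1) in $n-1$ variables. By induction we compute $a_{ij}\in A_{n-1}$ for $i\le m$, and $a_i\in A_{n_i}$ for $i>m$, such that

$$\rho(f)=\sum_{i\le m}\sum_{j<d}a_{ij}\,\rho(t^jv_i)+\sum_{i>m}a_i\,\rho(v_i).$$

Put $a_i=\sum_{j<d}a_{ij}t^j$ for $i\le m$. Then $f-\sum_ia_iv_i$ lies in the kernel of $\rho$. It equals $\Delta q$ for a vector $q\in A_n^s$, which Lemma 7.1 computes.

(c) *Correction.* By Cramer's rule, $\Delta q=V\cdot\operatorname{adj}(V)\,q$. Add the $s$ entries of $\operatorname{adj}(V)\,q$ to $a_1,\dots,a_s$. This is allowed because $v_1,\dots,v_s$ have scope $n$, and it gives $f=\sum_ia_iv_i$. ∎

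## 9. Proofs of Theorems 6.1 and 6.2

By Lemma 5.2 we compute boxes $A_{j_i}\mu_i$ with sum $\operatorname{co}(I)$. Theorem 3.2 then reads

$$\sum_kA_ng_k+\sum_iA_{j_i}\mu_i=A_n^s.$$

So Theorem 6.3 computes $a_k\in A_n$ and $c_i\in A_{j_i}$ with $f=\sum_ka_kg_k+\sum_ic_i\mu_i$. The vector $c=\sum_ic_i\mu_i$ lies in $\operatorname{co}(I)$. This proves Theorem 6.2.

Apply it to each generator $\mu$ of $\operatorname{in}(I)$ found in Lemma 5.1, and let $c_\mu$ be the remainder. The vector $\mu-c_\mu$ lies in $I$, and $\mu$ is the only monomial vector of $\operatorname{in}(I)$ occurring in it. Hence $\operatorname{in}(\mu-c_\mu)=\mu$, and the $\mu-c_\mu$ form a reduced standard basis. This proves Theorem 6.1. ∎

*Remark.* The same argument yields quotients with support conditions. Suppose that the $g_k$ form a Janet basis, that is, $\operatorname{in}(I)=\bigoplus_kA_{n_k}\operatorname{in}(g_k)$ for given $n_k$. In the proof of Theorem 3.2 one can then take $b_\mu=x^\alpha g_k$ with $x^\alpha\in A_{n_k}$. So $\sum_kA_{n_k}g_k+\operatorname{co}(I)=A_n^s$, and Theorem 6.3 computes quotients $a_k\in A_{n_k}$.

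## 10. Example

Let $\operatorname{char}K\ne2$. The ideal $I\subset K[[x_1,x_2,t]]$ of [ACH, section 16] is generated by

$$g_1=t^2+x_1x_2\bigl(1-\sqrt{1-t}\,\bigr),\qquad g_2=(x_2+x_1^2+x_2^2)\,t,\qquad g_3=x_2^2+x_1x_2t.$$

For the graded lexicographic order, its initial ideal is $\langle t^2,x_2t,x_2^2,x_1^4t\rangle$. We divide $f=t^2$.

The first minor is $\Delta=g_1$, with $d=2$. The pair $(g_1,\,1-\sqrt{1-t}\,)$ has mother code $H=(y_1-t^2-x_1x_2y_2,\ y_2^2-2y_2+t)$. With $W=(0,\,w_0+w_1t)$, the division (2) gives

$$R_0=(u_0-x_1x_2w_0,\ \ w_0^2-2w_0-u_0w_1^2),$$

$$R_1=(u_1-x_1x_2w_1,\ \ 2w_0w_1-2w_1-u_1w_1^2+1).$$

At the base point, $u_0=u_1=w_0=0$ and $w_1=\frac12$. So $\bar u_0=\bar w_0=0$ and $b=t^2+x_1x_2\bar w_1t$, where $x_1x_2\bar w_1^3+2\bar w_1=1$. In the basis $1,t$ we get

$$\rho(f)=(0,\,-x_1x_2\bar w_1),\qquad\rho(g_3)=(x_2^2,\,x_1x_2),\qquad\rho(g_2)=(0,\,x_2+x_1^2+x_2^2).$$

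The determinant of the last two vectors is $x_2$-regular of order $3$ and can serve as the second minor. It leaves six equations over $K[[x_1]]$, which a third minor reduces to linear algebra over $K$.

Here one can also finish by hand. Let $\varphi=-x_1^2-x_1^4-\cdots$ solve $\varphi+x_1^2+\varphi^2=0$. Modulo $g_2$ we have $x_2t\equiv\varphi t$. Modulo $b$ we have $tg_3\equiv(1-x_1^2\bar w_1)\,x_2^2t$. Hence $\varphi^2t\in I$, that is, $x_1^4t\in I$. It follows that

$$t^2\equiv-x_1\,\varphi\,\bar w_1(x_1,\varphi)\,t\equiv\tfrac12x_1^3t\pmod I.$$

This recovers the element $t^2-\frac12x_1^3t$ of the reduced standard basis found in [ACH].
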